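\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Stability of Noncommutative Tori.\\ Perturbed Relations, Small Divisors, and Quantization}
\author{Claude}
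\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a KAM theorem for the defining relations of noncommutative tori. Suppose that the scalar phases in these relations are multiplied by smooth functions of the generators that are close to $1$. If the rotation matrix of the new relations is Diophantine, then they still define a noncommutative torus, in which the generators are smooth. This holds in every dimension. In dimension two the Diophantine condition is also necessary. We deduce a Darboux--Moser theorem for $C^*$-algebras: a quantization of an arbitrary area form on the two-torus by a smooth commutation relation is an irrational rotation algebra for a set of values of $\hbar$ of density one at the origin. Thus the torus action, and with it the pseudodifferential and functional calculus of noncommutative tori, exists on algebras whose presentations have no continuous symmetry.
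\end{abstract}

\maketitle

\section{Introduction}
Let $\theta=(\theta_{jl})$ be a real anti-symmetric matrix of size $n\geq 2$. The noncommutative (NC) torus $C(\T^n_\theta)$ is the universal $C^*$-algebra of unitaries $U_1,\ldots,U_n$ such that
\begin{equation}\label{eq:torus}
 U_lU_j=e^{2i\pi\theta_{jl}}U_jU_l .
\end{equation}
These relations are homogeneous in each generator, so $\T^n$ acts on the algebra. All the analysis on NC tori is built on this action. This includes the smooth subalgebra $C^\infty(\T^n_\theta)$, the pseudodifferential calculus~\cite{Ba88,Co80,HLP}, and the complex powers, logarithms, and sectorial projections of Lee--Ponge~\cite{LP}.

It is natural to ask whether this structure survives when the phases in~(\ref{eq:torus}) are allowed to depend on the generators. This is what happens when one quantizes a non-constant Poisson structure. The relations then have no visible symmetry, and it is not even clear that the algebra they define has a trace. Connes' computation of Hochschild cohomology~\cite{Co85} settles the linearized question for $n=2$: if $\theta$ is Diophantine, the only infinitesimal deformation is the variation of $\theta$. In this paper we solve the nonlinear problem.

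\subsection*{Perturbed relations}
Let $\F_n$ be the free group on $u_1,\ldots,u_n$, with word length $|w|$. We denote by $\cS(\F_n)$ the $*$-algebra of series $f=\sum f_ww$ such that
\begin{equation*}
 |f|_s:=\sum_w|f_w|(1+|w|)^s<\infty\qquad\forall s\geq0 .
\end{equation*}
Such a series can be evaluated on any $n$-tuple of unitaries. Given selfadjoint $f_{jl}\in\cS(\F_n)$, $j<l$, we let $C^*(\theta,f)$ be the universal $C^*$-algebra of unitaries $u=(u_1,\ldots,u_n)$ such that
\begin{equation}\label{eq:relation}
 u_lu_j=e^{2i\pi\theta_{jl}}\,e^{if_{jl}(u)}\,u_ju_l,\qquad j<l .
\end{equation}
If $\tau$ is a tracial state on this algebra, its \emph{rotation matrix} has entries $\theta_{jl}+(2\pi)^{-1}\tau[f_{jl}(u)]$. By moving constants from $f$ to $\theta$ we may assume that the rotation matrix is $\theta$. We say that $\theta$ is $(\gamma,\sigma)$-\emph{Diophantine}, where $0<\gamma\leq1$ and $\sigma\geq 1$ is an integer, if
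\begin{equation*}
 \dist(\theta k,\Z^n)\geq\gamma|k|^{-\sigma}\qquad\forall k\in\Z^n\setminus0 .
\end{equation*}
Almost every $\theta$ is Diophantine for some $(\gamma,\sigma)$.

\begin{theoremalph}\label{thm:A}
Given $n,\gamma,\sigma$, there are $s$ and $\varepsilon>0$ with the following property. Let $\theta$ be $(\gamma,\sigma)$-Diophantine and let $|f|_s\leq\varepsilon$. Assume that $C^*(\theta,f)$ has a tracial state with rotation matrix $\theta$. Then there are selfadjoint $x_1,\ldots,x_n\in C^\infty(\T^n_\theta)$ and an isomorphism
\begin{equation}\label{eq:iso}
 C^*(\theta,f)\simeq C(\T^n_\theta),\qquad u_j\longmapsto e^{ix_j}U_j .
\end{equation}
\end{theoremalph}

In particular, the algebra is simple and its trace is unique. It carries an ergodic action of $\T^n$ for which all the elements $g(u)$, $g\in\cS(\F_n)$, are smooth. Therefore the constructions of~\cite{LP} apply to elliptic operators with such coefficients.

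For $n\geq3$ the relations~(\ref{eq:relation}) are overdetermined, and the existence of a trace acts as an integrability condition. For $n=2$ we identify $\theta$ with the number $\theta_{12}$. In this case it is enough to adjust one constant.

\begin{theoremalph}\label{thm:B}
Let $n=2$. Given $\gamma,\sigma$, there are $s$ and $\varepsilon>0$ such that, if $\theta$ is $(\gamma,\sigma)$-Diophantine and $|f|_s\leq\varepsilon$, then there is a unique $t\in\R$ for which $C^*(\theta,f+t)$ has a tracial state with rotation number $\theta$. For this $t$ we have an isomorphism $C^*(\theta,f+t)\simeq C(\T^2_\theta)$ of the form~(\ref{eq:iso}).
\end{theoremalph}

\subsection*{Quantizations of the two-torus}
The \emph{symbol} of $g\in\cS(\F_2)$ is the function $g^0(z)=g(e^{iz_1},e^{iz_2})$ on $\T^2=\R^2/2\pi\Z^2$. Let $\hbar\mapsto g_\hbar$ be a $C^2$ family of selfadjoint elements of $\cS(\F_2)$, defined near $\hbar=0$, such that $g_0^0>0$. We let $Q_\hbar$ be the universal $C^*$-algebra of two unitaries such that
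\begin{equation}\label{eq:quant}
 u_2u_1=e^{2i\pi\hbar g_\hbar(u)}\,u_1u_2 .
\end{equation}
This quantizes the area form $dz_1\wedge dz_2/g_0^0$. Every positively oriented smooth area form arises in this way. The next result has no smallness assumption on $g$.

\begin{theoremalph}\label{thm:C}
Let $\omega$ be the mean value of $1/g_0^0$. There is a measurable set $H\subseteq(0,\infty)$ with $\rho^{-1}|H\cap(0,\rho)|\to1$ as $\rho\to0$ such that, for every $\hbar\in H$, we have
\begin{equation*}
 Q_\hbar\simeq C(\T^2_\theta),\qquad\text{where $\theta=\omega^{-1}\hbar+O(\hbar^2)$ is Diophantine}.
\end{equation*}
The isomorphism maps $u_1$ and $u_2$ into $C^\infty(\T^2_\theta)$.
\end{theoremalph}

In general the conclusion fails for some arbitrarily small values of $\hbar$ (see Remark~\ref{rmk:tongues}).

\subsection*{The Diophantine condition}
In dimension two the arithmetic hypothesis is optimal.

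\begin{theoremalph}\label{thm:D}
Let $\theta\in\R$ be irrational and not Diophantine. Every neighborhood of $0$ in $\cS(\F_2)$ contains a selfadjoint $f$ such that $C^*(\theta,f)$ has a tracial state with rotation number $\theta$, but no isomorphism of $C^*(\theta,f)$ onto an NC two-torus maps $u_1$ to a smooth element.
\end{theoremalph}

\subsection*{Earlier work and novelty of the paper}
If $n=2$ and $f$ depends only on $u_1$, then $C^*(\theta,f)$ is the crossed product by a circle diffeomorphism. This case belongs to the linearization theory of Arnold~\cite{Ar61} and Herman~\cite{He79}, and commuting circle diffeomorphisms~\cite{Mo90} give examples with $n\geq3$. Arnlind--Grosse~\cite{AG12} identified a specific family of deformed tori with NC tori. For general $f$ there is no distinguished commutative subalgebra, and hence no dynamical system to linearize. To our knowledge, Theorems~\ref{thm:A}--\ref{thm:C} are new.

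Diophantine conditions appear in the study of derivations and automorphisms of NC tori in~\cite{BEJ84,El86}. The perturbation theorems of Johnson~\cite{Jo77} and Raeburn--Taylor~\cite{RT77} need bounded solutions of the cohomological equation, which small divisors rule out here. Our problem also differs from that of almost commuting unitaries~\cite{Ex93,HL15}. There it is the \emph{operator} $f(u)$ that is small, and this does not determine the algebra generated by $u$. Formal star products on $\T^2$ are classified by a cohomology class~\cite{BCG97,NT95}. Theorem~\ref{thm:C} is a convergent counterpart of this classification, in the spirit of strict quantization~\cite{Ri89}.

The iteration is a Newton scheme with approximate inverse, as in Zehnder~\cite{Ze75}. The difficulty is that the unknown algebra has no Fourier series or smoothing operators. Moreover, each attempt to reorder a word produces new words. We deal with this in two steps. First, we solve~(\ref{eq:relation}) \emph{inside} $C^\infty(\T^n_\theta)$. Second, we show that this one solution controls all solutions in all $C^*$-algebras. Both steps rest on a division lemma for functions of non-commuting unitaries (Lemma~\ref{lem:division}). It reduces the linearized equation to one with constant coefficients, and it gives the second step by an argument of Nakayama type.

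Theorems~\ref{thm:A} and~\ref{thm:B} are local, and we do not prove an analogue of Herman's global theorem. We also do not determine $C^*(\theta,f)$, as an abstract $C^*$-algebra, when $\theta$ is a Liouville number.

\subsection*{Organization of the paper}
Section~\ref{sec:tori} fixes notation and contains some estimates for tuples that nearly satisfy~(\ref{eq:torus}). Section~\ref{sec:free} proves the division lemma. Section~\ref{sec:models} shows that one solution controls all the others. Section~\ref{sec:newton} constructs that solution and proves Theorems~\ref{thm:A} and~\ref{thm:B}. Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Sections~\ref{sec:quant} and~\ref{sec:liouville}.

\section{Noncommutative Tori}\label{sec:tori}
We refer to~\cite{HLP,Ri90} for background. The norm of a tuple is the maximum of the norms of its entries. We write $X\lesssim Y$ for $X\leq CY$. The constant $C$ may depend on the order $s$ of the norms involved, but never on $\theta$, $\gamma$, or the frequency parameter $N$ used below.

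\subsection{Smooth elements}
For $k\in\Z^n$ we set $U^k=U_1^{k_1}\cdots U_n^{k_n}$ and $|k|=\sum|k_j|$. An element $a=\sum a_kU^k$ has \emph{degree} $\leq N$ if $a_k=0$ for $|k|>N$. The canonical trace is $\tau_0(a)=a_0$. If $\theta$ is Diophantine, then $C(\T^n_\theta)$ is simple.

If $\T^n$ acts isometrically on a Banach space, we denote by $\|a\|_s$ the $C^s$-norm of the orbit map of a smooth vector $a$. We use this for $C(\T^n_\theta)$, and for bounded operators on its finite powers, on which $\T^n$ acts by conjugation. The Landau--Kolmogorov interpolation inequalities give
\begin{equation}\label{eq:tame}
 \|ab\|_s\lesssim\|a\|_s\|b\|+\|a\|\|b\|_s,\qquad \|a^{-1}\|_s\lesssim1+\|a\|_s\quad\text{if }\|a^{\pm1}\|\leq2 .
\end{equation}
For $a\in C^\infty(\T^n_\theta)$ we also set $|a|_s=\sum|a_k|(1+|k|)^s$. We have
\begin{equation}\label{eq:wiener}
 |a_k|\leq\|a\|,\qquad\|a\|_s\lesssim|a|_s\lesssim\|a\|_{s+n}.
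\end{equation}
If $V$ is a tuple of smooth unitaries with $\|V\|_1\lesssim1$ and $w$ is a word of length $L$, then
\begin{equation}\label{eq:words}
 \|w(V)\|_s\lesssim 1+L^s+L\|V\|_s .
\end{equation}
Indeed, the Leibniz rule gives terms bounded by $L^m\|V\|_{s_1}\cdots\|V\|_{s_m}$ with $s_i\geq1$ and $\sum s_i\leq s$, and we interpolate each factor between $C^1$ and $C^s$.

Set $\nabla_j=\Ad U_j-1$. Then $\nabla_jU^k=d_j(k)U^k$, where $d_j(k)=\exp(2i\pi\sum_l\theta_{lj}k_l)-1$. For Diophantine $\theta$ the vector $d(k)=(d_j(k))$ has Euclidean norm $|d(k)|\gtrsim\gamma|k|^{-\sigma}$. For $\xi=(\xi_j)$ and anti-symmetric $\eta=(\eta_{jl})$ we set
\begin{equation*}
 (d\xi)_{jl}=\nabla_l\xi_j-\nabla_j\xi_l,\qquad(d\eta)_{jlm}=\nabla_m\eta_{jl}+\nabla_j\eta_{lm}+\nabla_l\eta_{mj}.
\end{equation*}

\subsection{The defect of a tuple}
From now on a \emph{tuple} is an $n$-tuple $V$ of unitaries in a unital $C^*$-algebra. Fix a smooth real function $\lambda$ on the unit circle such that $\lambda(e^{it})=t$ for $|t|\leq\pi/2$. For $j<l$ define
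\begin{equation*}
 \kappa_{jl}(V)=e^{-2i\pi\theta_{jl}}V_lV_jV_l^*V_j^*,\qquad\ell_{jl}(V)=\lambda\big(\kappa_{jl}(V)\big).
\end{equation*}
We call $\ell(V)$ the \emph{defect} of $V$. We say that $V$ is \emph{near} $\theta$ if $\|\kappa(V)-1\|\leq1$. In this case $\kappa_{jl}=e^{i\ell_{jl}}$. When $f$ is small, the relations~(\ref{eq:relation}) say that $u$ is near $\theta$ and $\ell(u)=f(u)$. For $a\in C^\infty(\T^n_\theta)$ we set
\begin{equation*}
 \iota_V(a)=\sum a_kV^k,\qquad V^k=V_1^{k_1}\cdots V_n^{k_n}.
\end{equation*}

\begin{lemma}\label{lem:defect}
Let $V$ be near $\theta$, and let $\tau$ be a tracial state.
\begin{enumerate}
\item If $w$ is a word of length $L$ and $w(U)=\chi U^k$, then $\|w(V)-\chi V^k\|\leq L^2\|\ell(V)\|$.
\item For $j<l<m$ we have
\begin{equation*}
 (\Ad V_m-1)\ell_{jl}+(\Ad V_j-1)\ell_{lm}-(\Ad V_l-1)\ell_{jm}=O(\|\ell\|^2).
\end{equation*}
\item The number $\tau[\ell_{jl}(V)]$ is constant along smooth paths of tuples near $\theta$.
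\item If $\theta$ is $(\gamma,\sigma)$-Diophantine, then
\begin{equation*}
 \big|a_k-\tau[\iota_V(a)(V^k)^*]\big|\lesssim\gamma^{-1}(1+|k|)^{\sigma+2}|a|_{\sigma+2}\|\ell(V)\| .
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
Ordering $w$ takes at most $L^2$ exchanges of adjacent letters, and each exchange costs at most $\|\kappa-1\|\leq\|\ell\|$. This gives~(1). Ordering $V_mV_lV_j$ in two ways gives
\begin{equation*}
 \Ad V_m(\kappa_{jl})\,\kappa_{jm}\,\Ad V_j(\kappa_{lm})=\kappa_{lm}\,\Ad V_l(\kappa_{jm})\,\kappa_{jl},
\end{equation*}
and~(2) follows by expanding to first order. For~(3), the derivative of $i\tau(\ell_{jl})$ is $\tau(\kappa_{jl}^{-1}\dot\kappa_{jl})$, which vanishes by the trace property.

Finally, $\|V_jV^mV_j^*-(1+d_j(m))V^m\|\leq|m|\|\ell\|$. Taking traces gives $|\tau(V^m)|\lesssim\gamma^{-1}|m|^{\sigma+1}\|\ell\|$ for $m\neq0$. By~(1), $V^m(V^k)^*$ is within $(|m|+|k|)^2\|\ell\|$ of a unimodular multiple of $V^{m-k}$. This gives~(4).
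\end{proof}

The precise form of the error in the next lemma matters for Theorem~\ref{thm:C}.

\begin{lemma}\label{lem:linear}
Let $\xi_j\in C^\infty(\T^n_\theta)$ be selfadjoint with $|\xi|_1\leq1/4$. Set $V_j=e^{i\xi_j}U_j$ and $\beta=\max\|\nabla_l\xi_j\|$. Then $V$ is near $\theta$ and $\|\ell(V)-d\xi\|\lesssim|\xi|_1\beta$.
\end{lemma}
\begin{proof}
We have $\kappa_{jl}(V)=e^{i\xi_l}e^{i(\xi_j+\nabla_l\xi_j)}e^{-i(\xi_l+\nabla_j\xi_l)}e^{-i\xi_j}$, so $V$ is near $\theta$. By Duhamel's formula,
\begin{equation*}
 \kappa_{jl}(V)=e^{i\xi_l}e^{i\xi_j}e^{-i\xi_l}e^{-i\xi_j}+i(d\xi)_{jl}+O(\|\xi\|\beta).
\end{equation*}
The first term is within $\|[\xi_j,\xi_l]\|$ of $1$. As $\|[U^k,\xi_l]\|\leq|k|\beta$, this is at most $|\xi|_1\beta$. We conclude by taking logarithms, since $\beta\leq2|\xi|_1$.
\end{proof}

\section{Free Functions and the Division Lemma}\label{sec:free}
We regard elements of the full group algebra $C^*(\F_n)$ as functions on tuples. Substitution of unitary series into $\cS(\F_n)$ can make $\ell^1$-norms grow exponentially. We avoid this by treating the substituted unitaries as new letters.

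\begin{definition}
A \emph{chain} is a list of unitaries $z_1,\ldots,z_p\in C^*(\F_n)$ such that $z_j=u_j$ for $j\leq n$, and each $z_i$, $i>n$, comes with an expansion in $z_1,\ldots,z_{i-1}$. Here an \emph{expansion} is a series $F=\sum F_ww$ over words in the given letters and their inverses, with $\sum|F_w|(1+|w|)^s<\infty$ for all $s$. A \emph{smooth free function} is a function given by an expansion in some chain.
\end{definition}

Given $N\geq1$, let $\len w$ be the length of $w$ when the letters $z_i^{\pm1}$ have weight $1$ for $i\leq n$ and weight $N$ for $i>n$. Set
\begin{equation*}
 |F|_{s,N}=\sum|F_w|(1+\len w)^s,\qquad|F|_s=|F|_{s,1}.
\end{equation*}
These norms are submultiplicative, and $|FG|_{s,N}\lesssim|F|_{s,N}|G|_0+|F|_0|G|_{s,N}$. We say that the chain has \emph{scale $N$ up to order $m$} if the expansions of its letters satisfy $|z_i|_{s,N}\lesssim N^s$ for $s\leq m$.

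We also use \emph{two-sided expansions}. They act on families $\eta=(\eta_{jl})_{j<l}$ by
\begin{equation*}
 T(V)\eta=\sum T^{jl}_{w,w'}\,w(V)\,\eta_{jl}\,w'(V),\qquad|T|_{s,N}=\sum|T^{jl}_{w,w'}|(1+\len w+\len w')^s .
\end{equation*}

An induction along the chain gives two estimates. If the chain has scale $1$ up to order $1$, then $F(V)$ and $T(V)$ are Lipschitz functions of $V$, with constants $\lesssim|F|_1$ and $\lesssim|T|_1$. If it has scale $N$ up to order $s$, then the Leibniz rule for products of unitaries gives $\|w(U)\|_s\lesssim(1+\len w)^s$. Hence
\begin{equation}\label{eq:atU}
 \|F(U)\|_s\lesssim|F|_{s,N},\qquad\|T(U)\|_s\lesssim|T|_{s,N}.
\end{equation}

\begin{lemma}[Division Lemma]\label{lem:division}
Fix a chain of length $p$, and set $r_0=2+(p-n)(n+1)$. To every expansion $F$ we can associate a two-sided expansion $T_F$ such that, for all tuples $V$ near $\theta$,
\begin{equation}\label{eq:division}
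 F(V)=\iota_V\big(F(U)\big)+T_F(V)\ell(V).
\end{equation}
For any $N$ and $s$, if the chain has scale $N$ up to order $s+r_0$, then $|T_F|_{s,N}\lesssim|F|_{s+r_0,N}$.
\end{lemma}
\begin{proof}
By linearity we may assume that $F=w$ is a word. We argue by induction on $p$.

Let $p=n$. We have $V_lV_j-e^{2i\pi\theta_{jl}}V_jV_l=e^{2i\pi\theta_{jl}}(\kappa_{jl}-1)V_jV_l$. Multiplying on both sides by $V_j^*$ or $V_l^*$ gives similar identities for inverse letters. Therefore ordering $w$ expresses $w(V)-\iota_V(w(U))$ as a sum of at most $|w|^2$ terms $\chi w'(V)(\kappa_{jl}-1)w''(V)$, with $|\chi|=1$ and $|w'|+|w''|\lesssim|w|$. Near $\theta$ we have $\kappa_{jl}-1=\ell_{jl}\psi(\kappa_{jl})$ for a fixed smooth function $\psi$ on the circle. Expanding $\psi$ in a Fourier series gives $T_w$, with $|T_w|_{s,N}\lesssim(1+|w|)^{s+2}$.

Let $p>n$, and let $r_0'=r_0-n-1$ be the exponent for the shorter chain. Write $w=\zeta_1\cdots\zeta_L$ as a product of letters, and set $\Lambda=1+\len w$. Put $a_m=(\zeta_m\cdots\zeta_L)(U)$ and $a_{L+1}=1$. Let $F_m(V)=\zeta_m(V)\iota_V(a_{m+1})$, where $\zeta_m$ is replaced by its expansion if $\zeta_m=z_p^{\pm1}$. Then $F_m$ is an expansion in the shorter chain, and $F_m(U)=a_m$. By telescoping and the induction hypothesis,
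\begin{equation*}
 w(V)-\iota_V(a_1)=\sum_m(\zeta_1\cdots\zeta_{m-1})(V)\big[F_m(V)-\iota_V(a_m)\big]=\sum_m(\zeta_1\cdots\zeta_{m-1})(V)\,T_{F_m}(V)\ell(V).
\end{equation*}
This defines $T_w$, independently of $N$ and $s$.

For $s'\leq s+r_0'$, the estimates~(\ref{eq:wiener}) and~(\ref{eq:atU}) give $|a_m|_{s'}\lesssim\Lambda^{s'+n}$. Also $|\zeta_m|_{s',N}\lesssim\Lambda^{s'}$, because $\Lambda\geq N$ as soon as $w$ contains a letter of weight $N$. Hence $|F_m|_{s',N}\lesssim\Lambda^{s'+n}$, and so $|T_{F_m}|_{s',N}\lesssim\Lambda^{s'+r_0'+n}$ for $s'\leq s$. There are $L\leq\Lambda$ terms, and each prefix has length at most $\Lambda$. Thus $|T_w|_{s,N}\lesssim\Lambda^{s+r_0'+n+1}$.
\end{proof}

If $F$ is selfadjoint, we may take the real part of~(\ref{eq:division}). This replaces $\iota_V$ by $\Re\iota_V$, and $T_F$ by the two-sided expansion $\eta\mapsto\frac12(T_F\eta+(T_F\eta^*)^*)$, which commutes with the involution.

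\section{Models}\label{sec:models}
For use in Section~\ref{sec:quant}, we allow the $f_{jl}$ to be selfadjoint smooth free functions, expanded in a fixed chain of length $p$. Constants may depend on $n$, $\sigma$, this chain, and upper bounds for finitely many norms $|f|_s$. Let $r_0$ be the exponent of Lemma~\ref{lem:division} for chains of length $p+n$, and set
\begin{equation*}
 r_1=r_0+\sigma+2,\qquad r_2=r_1+n,\qquad r=r_2+r_0 .
\end{equation*}

Let $x=(x_1,\ldots,x_n)$ be selfadjoint elements of $C^\infty(\T^n_\theta)$. We call $x$ \emph{admissible} if $\varepsilon:=|x|_r+|f|_r\leq\varepsilon_0$, where $\varepsilon_0$ is a small constant. Define a map on tuples by
\begin{equation*}
 Y_j(V)=\exp\big(i\Re\iota_V(x_j)\big)V_j .
\end{equation*}
Set $y=Y(U)$, so that $y_j=e^{ix_j}U_j$. The \emph{error} of $x$ is
\begin{equation*}
 e=\ell(y)-f(y).
\end{equation*}
An admissible $x$ with $e=0$ is called a \emph{model}.

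The map $Y$ is a bijection on the tuples of any unital $C^*$-algebra. Indeed, $Y(V)=u$ means that $V_j=\exp(-i\Re\iota_V(x_j))u_j$, and the right-hand side is a contraction in $V$ because $|x|_1<1$. The tuples $V$ and $Y(V)$ generate the same $C^*$-algebra. They are joined by the path $\exp(it\Re\iota_V(x_j))V_j$, $0\leq t\leq1$, which has length at most $\varepsilon$.

\begin{lemma}\label{lem:M}
Let $x$ be admissible. There is a matrix $M(V)$ of two-sided expansions, commuting with the involution, such that
\begin{equation}\label{eq:key}
 \ell\big(Y(V)\big)-f\big(Y(V)\big)=\Re\iota_V(e)+M(V)\ell(V)\qquad\text{for all $V$ near $\theta$}.
\end{equation}
Writing $M=M(U)$, the following hold.
\begin{enumerate}
\item $|M(\cdot)-1|_{r_2}\lesssim\varepsilon$. In particular, $M(V)$ is Lipschitz in $V$ and $\|M(V)-1\|\leq\frac12$. Moreover, $\|M^{-1}\|_{r_2}+\|e\|_{r_2}\lesssim1$.
\item $\|M(V)\iota_V(a)-\iota_V(Ma)\|\lesssim|a|_{r_0}\|\ell(V)\|$ for $V$ near $\theta$ and smooth $a$.
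\item If $x$ has degree $\leq N$, then $\|e\|_s\lesssim N^s$ and $\|M^{-1}\|_s\lesssim N^{s+r_0}$ for all $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exponential series shows that $Y_j\in\cS(\F_n)$, with $|Y_j-u_j|_r\lesssim|x|_r$. If $x$ has degree $\leq N$, it also gives $|Y_j|_s\lesssim N^s$ for all $s$. We use the chain
\begin{equation*}
 u_1,\ldots,u_n,\ Y_1,\ldots,Y_n,\ z_{n+1}\circ Y,\ldots,z_p\circ Y .
\end{equation*}
It has scale $1$ up to order $r$. If $x$ has degree $\leq N$, it has scale $N$ up to any order. In this chain $|f\circ Y|_{s,N}\leq N^s|f|_s$.

Let $\lambda_m$ be the Fourier coefficients of $\lambda$, and write $\ell\circ Y-\ell=\sum\lambda_m((\kappa\circ Y)^m-\kappa^m)$. By telescoping, the $m$-th difference is, up to sign, a sum of $|m|$ terms $(\kappa\circ Y)^a(\kappa\circ Y-\kappa)\kappa^b$ with $|a|,|b|\leq|m|$. We write the first factor in the letters $Y_j$ and expand the middle factor in $\cS(\F_n)$. This gives an expansion of $F=\ell\circ Y-\ell-f\circ Y$ such that $|F|_r\lesssim\varepsilon$, and $|F|_{s,N}\lesssim N^s$ if $x$ has degree $\leq N$.

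As $F(U)=e$, the selfadjoint form of Lemma~\ref{lem:division} gives~(\ref{eq:key}) with $M(V)=1+T_F(V)$. Parts~(1) and~(3) follow from that lemma, used with scale $1$ and scale $N$ respectively, together with~(\ref{eq:tame}) and~(\ref{eq:atU}). For~(2) we apply the lemma once more, to the expansion $V\mapsto M(V)\iota_V(a)$.
\end{proof}

\begin{proposition}\label{prop:model}
Let $x$ be a model. The following hold.
\begin{enumerate}
\item There is an isomorphism $C^*(\theta,f)\simeq C(\T^n_\theta)$ that maps $u_j$ to $e^{ix_j}U_j$.
\item Let $u$ be any tuple with $\|\kappa(u)-1\|\leq\frac12$, and let $\tau$ be a tracial state. Set $\Phi=\ell(u)-f(u)$. Then $|\tau[\ell(u)]-\tau[\Phi]|\lesssim\varepsilon\|\Phi\|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $u$ and $\Phi$ be as in~(2), and set $V=Y^{-1}(u)$. The path from $V$ to $u$ stays near $\theta$. As $e=0$, Eq.~(\ref{eq:key}) reads
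\begin{equation*}
 M(V)\ell(V)=\Phi .
\end{equation*}
Hence $\|\ell(V)-\Phi\|\lesssim\varepsilon\|\Phi\|$, and~(2) follows from Lemma~\ref{lem:defect}(3).

Now let $u$ be the generators of $C^*(\theta,f)$. Then $\Phi=0$, so $\ell(V)=0$. That is, $V$ satisfies~(\ref{eq:torus}). We obtain a homomorphism $C(\T^n_\theta)\to C^*(\theta,f)$ that maps $U$ to $V$, and hence $y$ to $u$. Since $y$ satisfies~(\ref{eq:relation}), there is also a homomorphism in the other direction that maps $u$ to $y$. They are mutually inverse, because $y$ generates $C(\T^n_\theta)$.
\end{proof}

\section{The Newton Scheme}\label{sec:newton}
Throughout this section $\theta$ is $(\gamma,\sigma)$-Diophantine. We construct a model in each of the following situations.
\begin{itemize}
\item[(I)] The dimension is arbitrary, and the relations~(\ref{eq:relation}) have a solution $u$ in a $C^*$-algebra with a tracial state $\tau$ such that $\tau[f(u)]=0$. We set $\Gamma=\gamma^{-2}$.
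\item[(II)] We have $n=2$, and $f=f_t$ is a $C^2$ family of expansions on a fixed interval about $t=0$, with $\|\partial_tf_0(U)-1\|\leq\varepsilon_0$. The parameter $t$ is an additional unknown, with $|t|\leq\varepsilon_0$. We set $\Gamma=\gamma^{-1}$.
\end{itemize}
In case~(II), constants, including $\varepsilon_0$, may depend on bounds for finitely many norms of $f_t$ and of its first two derivatives. We write $N^{O(1)}$ for a power of $N$ whose exponent depends only on $n,\sigma,p$. We write $O(N^{-\infty})$ for a quantity that is $\lesssim N^{-b}$ for every $b$, with a constant depending on $b$.

\subsection{The inductive step}

\begin{proposition}\label{prop:step}
There is an integer $q\geq1$, depending only on $n,\sigma,p$, such that the following holds for every $\mu>0$ and all large enough $N$. Assume that $\Gamma\leq N^\mu$, that $x$ is admissible of degree $\leq N$, and that its error satisfies $\delta:=\|e\|\leq\Gamma^{-1}N^{-4q}$. Then there are a selfadjoint $x'$ of degree $\leq N^{3/2}$ and, in case~(II), a parameter $t'$, with error $e'$, such that
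\begin{equation*}
 |x'-x|_r\leq\Gamma N^q\delta,\qquad|t'-t|\lesssim\delta,\qquad\|e'\|\leq\Gamma N^q\delta^2+O(N^{-\infty}).
\end{equation*}
\end{proposition}
\begin{proof}
Set $K=N^{5/4}$. Since $\|e\|_s\lesssim N^s$, splitting the Fourier series of $e$ at $|k|=K$ gives
\begin{equation}\label{eq:D}
 D:=\|e\|_{r_2}\lesssim N^{O(1)}\delta+O(N^{-\infty}).
\end{equation}

\emph{Step 1: the linear equation.} In case~(I) we set $\eta=-M^{-1}e$. In case~(II) the element $g=\partial_tf_t(y)$ satisfies $\|g-1\|\lesssim\varepsilon_0$, and we set
\begin{equation*}
 t'=t+t_1,\qquad t_1=\frac{\tau_0(M^{-1}e)}{\tau_0(M^{-1}g)},\qquad\eta=-M^{-1}(e-t_1g).
\end{equation*}
Then $|t_1|\lesssim\delta$ and $\tau_0(\eta)=0$. In both cases $\eta$ is selfadjoint, $\|\eta\|\lesssim\delta$, and $\|\eta\|_s\lesssim N^{s+r_0}$ for all $s$. We extend $\eta$ to an anti-symmetric family and define
\begin{equation*}
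 \xi_j=\sum_{0<|k|\leq K}\ \sum_l\frac{\overline{d_l(k)}}{|d(k)|^2}\,(\eta_{jl})_k\,U^k .
\end{equation*}
These elements are selfadjoint, and
\begin{equation}\label{eq:xi}
 |\xi|_1\lesssim\gamma^{-1}N^{O(1)}\delta,\qquad\beta:=\max\|\nabla_l\xi_j\|\lesssim N^{O(1)}\delta .
\end{equation}
In particular, $|\xi|_1\leq N^{-1}$ if $q$ and $N$ are large. For $0<|k|\leq K$ a direct computation gives
\begin{equation}\label{eq:koszul}
 \big(\eta_{jl}-(d\xi)_{jl}\big)_k=\sum_m\frac{\overline{d_m(k)}}{|d(k)|^2}\big((d\eta)_{jlm}\big)_k .
\end{equation}

\emph{Step 2: the obstructions are quadratic.} We claim that
\begin{equation}\label{eq:exact}
 \|\eta-d\xi\|\lesssim\Gamma N^{O(1)}\delta^2+O(N^{-\infty}).
\end{equation}
The modes $|k|>K$ contribute $O(N^{-\infty})$. In case~(II) there is nothing else, since $\tau_0(\eta)=0$, and $d\eta=0$ in dimension two.

In case~(I), let $W=Y^{-1}(u)$. This tuple is near $\theta$, and~(\ref{eq:key}) gives $M(W)\ell(W)=-\Re\iota_W(e)$. Hence $\|\ell(W)\|\lesssim D$. By Lemma~\ref{lem:M}(1) we also have $|\eta|_{r_1}\lesssim D$. Lemma~\ref{lem:M}(2) then shows that $M(W)[\ell(W)-\Re\iota_W(\eta)]=O(D^2)$. As $\eta$ is selfadjoint, Lemma~\ref{lem:defect}(1) allows us to drop the real part. Thus
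\begin{equation*}
 \ell(W)=\iota_W(\eta)+O(D^2).
\end{equation*}
Parts~(1) and~(2) of Lemma~\ref{lem:defect} now give $\iota_W(d\eta)=O(D^2)$. Part~(3) gives $\tau[\ell(W)]=\tau[\ell(u)]=0$, so $\tau[\iota_W(\eta)]=O(D^2)$. By part~(4) we get
\begin{equation*}
 |\tau_0(\eta)|\lesssim\gamma^{-1}D^2,\qquad|(d\eta)_k|\lesssim\gamma^{-1}(1+|k|)^{\sigma+2}D^2 .
\end{equation*}
Together with~(\ref{eq:D}) and~(\ref{eq:koszul}), this proves~(\ref{eq:exact}).

\emph{Step 3: the new error.} Set $V_j=e^{i\xi_j}U_j$ and $y^\sharp=Y(V)$. We have $\|y^\sharp-y\|\lesssim\|\xi\|$ and $\|\iota_V(e)-e\|\lesssim D\|\xi\|$. Lemma~\ref{lem:linear} gives $\ell(V)=d\xi+O(|\xi|_1\beta)$, and in particular $\|\ell(V)\|\lesssim\beta$. Using~(\ref{eq:key}) and the Lipschitz continuity of $M(V)$, we get
\begin{equation*}
 \ell(y^\sharp)-f(y^\sharp)=e+M\,d\xi+O\big(|\xi|_1(D+\beta)\big).
\end{equation*}
In case~(II), replacing $t$ by $t'$ adds $-t_1g+O(\delta\|\xi\|+\delta^2)$ to the right-hand side. In both cases the main terms add up to $M(d\xi-\eta)$. By~(\ref{eq:D}), (\ref{eq:xi}), and~(\ref{eq:exact}), the error of $y^\sharp$ is therefore $\lesssim\Gamma N^{O(1)}\delta^2+O(N^{-\infty})$.

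\emph{Step 4: truncation.} Write $y_j^\sharp=e^{ix_j^\sharp}U_j$ with $x_j^\sharp=\lambda(y_j^\sharp U_j^*)$. Then $\|x^\sharp-x\|\lesssim\|\xi\|$. We have $\|V\|_1\lesssim1$ and $\|V\|_s\lesssim K^s$. Thus~(\ref{eq:words}) gives
\begin{equation*}
 \|y^\sharp\|_s\lesssim|Y|_s+|Y|_1\|V\|_s\lesssim K^s .
\end{equation*}
Expanding $\lambda$ in a Fourier series, we deduce that $\|x^\sharp\|_s\lesssim K^s$ for all $s$.

Let $x'$ be the part of the Fourier series of $x^\sharp$ with $|k|\leq N^{3/2}$. Then $\|x'-x^\sharp\|=O(N^{-\infty})$, so the truncation changes the error by $O(N^{-\infty})$. As $x$ has degree $\leq N$, we also have $|x'-x|_r\lesssim N^{O(1)}\|x^\sharp-x\|$. It remains to take $q$ larger than all the exponents $O(1)$ above.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{thm:newton}
Given $\mu>0$, there are $N_*$ and $\varepsilon_1>0$ such that the following holds in cases~(I) and~(II). Let $f$ stand for $f_0$ in case~(II). Assume that $|f|_r\leq\varepsilon_1$ and that, for some $N_0\geq N_*$,
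\begin{equation*}
 \Gamma\leq N_0^\mu\qquad\text{and}\qquad\|f(U)\|\leq\Gamma^{-1}N_0^{-4q}.
\end{equation*}
Then there is a model $x$ with $|x|_r\lesssim N_0^{-3q}$. In case~(II) it is a model for $f_t$, where $|t|\lesssim\Gamma^{-1}N_0^{-4q}$.
\end{theorem}
\begin{proof}
We start from $x=0$ and $t=0$, with error $-f(U)$. We apply Proposition~\ref{prop:step} repeatedly with $N_{m+1}=N_m^{3/2}$. Let $\delta_m$ be the norm of the $m$-th error. If $\Gamma\delta_m\leq N_m^{-4q}$, then
\begin{equation*}
 \Gamma\delta_{m+1}\leq N_m^{-7q}+N_m^\mu\,O(N_m^{-\infty})\leq N_m^{-6q}=N_{m+1}^{-4q},
\end{equation*}
provided that $N_*$ is large. This uses the term $O(N^{-\infty})$ for a single exponent, so $N_*$ depends on only finitely many norms of $f$. The increments of $x$ are at most $N_m^{-3q}$ in the norm $|\cdot|_r$, and those of $t$ are $\lesssim\Gamma^{-1}N_m^{-4q}$. Hence all the iterates are admissible, and they converge to a pair $(x,t)$ with the stated bounds.

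If $\delta_m=O(N_m^{-a})$ with $a\geq4q$, then $\delta_{m+1}=O(N_m^{q-2a})=O(N_{m+1}^{-7a/6})$. It follows that $\delta_m=O(N_m^{-a})$ for every $a$. The $m$-th increment of $x$ has degree $\leq N_{m+1}$, so the iterates converge in every norm $|\cdot|_s$. Thus $x$ is smooth, and its error vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We apply Theorem~\ref{thm:newton} in case~(I), with the chain $u_1,\ldots,u_n$, with $\mu=1$, and with $N_0=\max(N_*,\Gamma)$. We choose $s$ so large that $|f|_s\leq1$ controls all the norms on which $N_*$ and $\varepsilon_1$ depend. As $\|f(U)\|\leq|f|_0$, the hypotheses hold when $|f|_s$ is small enough. Proposition~\ref{prop:model}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The same argument in case~(II), with $f_t=f+t$, gives $t$, a model, and the isomorphism. By Lemma~\ref{lem:defect}(3) we have $\tau_0[\ell(y)]=\tau_0[\ell(U)]=0$, so the rotation number of $\tau_0$ is $\theta$.

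Let $u$ be a solution for $f+t'$ with a tracial state such that $\tau[f(u)+t']=0$. Then $|t'|\leq|f|_0$, and Proposition~\ref{prop:model}(2) applies to the model for $f+t$, with $\Phi=t'-t$ and $\tau[\ell(u)]=0$. We get $|t'-t|\leq\frac12|t'-t|$, so $t'=t$.
\end{proof}

\section{Quantizations of the Two-Torus}\label{sec:quant}
In this section $n=2$, and we write $\ell^\theta$ for the defect relative to $\theta$. When $\theta$ and $\ell^0(V)$ are small we have $\ell^\theta(V)=\ell^0(V)-2\pi\theta$. The symbol $g^0$ makes sense for every smooth free function $g$. The case $\theta=0$ of Lemma~\ref{lem:division} gives
\begin{equation}\label{eq:symbol}
 g(V)=\iota_V(g^0)+O(\|\ell^0(V)\|)\qquad\text{for $V$ near $0$}.
\end{equation}

\subsection{Changes of coordinates}
Let $x=(x_1,x_2)$ be a pair of real smooth functions on $\T^2$ that is admissible for $\theta=0$, $f=0$, and the chain $u_1,u_2$. Set $\varphi(z)=z+x(z)$, and let $Y$ be the associated map on tuples.

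\begin{lemma}\label{lem:change}
There is a continuous linear map $g\mapsto\tilde g$, from the expansions in a given chain to those in a longer chain, with the following properties.
\begin{enumerate}
\item If $g$ is selfadjoint, then so is $\tilde g$. For $|\hbar|\,|g|_0$ small, $V$ satisfies $\kappa(V)=e^{2i\pi\hbar\tilde g(V)}$ if and only if $u=Y(V)$ satisfies $\kappa(u)=e^{2i\pi\hbar g(u)}$.
\item $\tilde g^0=(g^0\circ\varphi)/\det\varphi'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The error of $x$ vanishes, since $C(\T^2)$ is commutative. Thus~(\ref{eq:key}) reads
\begin{equation}\label{eq:jac}
 \ell^0\big(Y(V)\big)=M(V)\ell^0(V),\qquad M(V)=1+T(V),\quad|T|_0\leq\tfrac12 .
\end{equation}
As $|T^m|_s\leq m^{s+1}|T|_0^{m-1}|T|_s$, the Neumann series shows that $M(V)^{-1}$ is a two-sided expansion. We set $\tilde g(V)=M(V)^{-1}g(Y(V))$. If one of the two relations in~(1) holds, then both $V$ and $Y(V)$ are near $0$, and the other relation follows from~(\ref{eq:jac}).

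On $C(\T^2)$ the operator $M(U)$ is multiplication by a function $m$, which is the symbol of $V\mapsto M(V)1$. It remains to show that $m=\det\varphi'$. Let $W$ be the generators of $C(\T^2_\vartheta)$, where $\vartheta\to0$. Then $\ell^0(W)=2\pi\vartheta$, and so~(\ref{eq:symbol}) and~(\ref{eq:jac}) give
\begin{equation*}
 \ell^0\big(Y(W)\big)=2\pi\vartheta\,\iota_W(m)+O(\vartheta^2).
\end{equation*}
On the other hand, $Y_j(W)=\iota_W(e^{i\varphi_j})+O(\vartheta)$ in every norm $|\cdot|_s$, and
\begin{equation*}
 W^lW^k-W^kW^l=2i\pi\vartheta(k_1l_2-k_2l_1)W^{k+l}+O(\vartheta^2|k|^2|l|^2).
\end{equation*}
Therefore $[Y_2(W),Y_1(W)]=2i\pi\vartheta\,\iota_W(e^{i(\varphi_1+\varphi_2)}\det\varphi')+O(\vartheta^2)$. It follows that $\ell^0(Y(W))=2\pi\vartheta\,\iota_W(\det\varphi')+O(\vartheta^2)$. Comparing Fourier coefficients gives $m=\det\varphi'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
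The area forms $dz_1\wedge dz_2/g_0^0$ and $\omega\,dz_1\wedge dz_2$ have the same integral. By Moser's theorem~\cite{Mo65}, there is a diffeomorphism $\varphi$, smoothly isotopic to the identity, such that $(g_0^0\circ\varphi)/\det\varphi'=\omega^{-1}$. By subdividing the isotopy we write $\varphi$ as a finite composition of maps $z\mapsto z+x(z)$ with admissible $x$. We apply Lemma~\ref{lem:change} to each of them in turn.

For small $\hbar$ this does not change $Q_\hbar$, and the old generators are smooth free functions of the new ones. Thus we may assume that $g_\hbar$ is a $C^2$ family of expansions in a fixed chain and that $g_0^0=\omega^{-1}$. By~(\ref{eq:symbol}) we then have
\begin{equation}\label{eq:const}
 g_0(V)=\omega^{-1}+O(\|\ell^0(V)\|)\qquad\text{for $V$ near $0$}.
\end{equation}

Let $\mathscr D$ be the set of $\theta>0$ such that $\dist(m\theta,\Z)\geq\theta^{3/2}m^{-2}$ for all integers $m\geq1$. For small $\rho$, a given $m$ removes from $[\rho/2,\rho]$ at most $O(m\rho)$ intervals of length $O(\rho^{3/2}m^{-3})$. Hence $\mathscr D$ has density one at $0$.

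Let $\theta\in\mathscr D$ be small. It is $(\gamma,2)$-Diophantine with $\gamma=\theta^{3/2}$. The relation~(\ref{eq:quant}) takes the form $\ell^\theta(u)=f_t(u)$, where
\begin{equation*}
 f_t=2\pi\hbar g_\hbar-2\pi\theta,\qquad\hbar=\omega\big(\theta+t/2\pi\big).
\end{equation*}
We have $|f_0|_r=O(\theta)$. Since $\ell^0(U)=2\pi\theta$, Eq.~(\ref{eq:const}) gives $\partial_tf_0(U)=1+O(\theta)$ and $\|f_0(U)\|\leq C\theta^2$.

We are in case~(II), with $\Gamma=\theta^{-3/2}$. Define $N_0$ by $\Gamma^{-1}N_0^{-4q}=C\theta^2$. Then $N_0$ is a constant multiple of $\theta^{-1/(8q)}$. For small $\theta$ the hypotheses of Theorem~\ref{thm:newton} hold with $\mu=13q$. We obtain a parameter $\hbar(\theta)=\omega\theta+O(\theta^2)$ and a model $x$, with $|x|_r\to0$ as $\theta\to0$. Proposition~\ref{prop:model}(1) gives $Q_{\hbar(\theta)}\simeq C(\T^2_\theta)$, with smooth generators.

Let $H$ be the set of the values $\hbar(\theta)$. It remains to estimate its measure. Let $\theta,\theta'\in\mathscr D\cap(0,\rho)$, with parameters $\hbar$ and $\hbar'$. Let $u'$ be the solution in $C(\T^2_{\theta'})$ given by the model for $\theta'$. We have $\tau_0[\ell^\theta(u')]=2\pi(\theta'-\theta)$. Moreover, by~(\ref{eq:const}),
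\begin{equation*}
 \ell^\theta(u')-f_t(u')=2\pi(\hbar'g_{\hbar'}-\hbar g_\hbar)(u')=2\pi(\hbar'-\hbar)\big(\omega^{-1}+O(\rho)\big).
\end{equation*}
Proposition~\ref{prop:model}(2), applied to the model for $\theta$, then gives
\begin{equation*}
 \theta'-\theta=(\hbar'-\hbar)\big(\omega^{-1}+o(1)\big),
\end{equation*}
uniformly as $\rho\to0$. Thus $\theta\mapsto\hbar(\theta)$ is bi-Lipschitz on $\mathscr D\cap(0,\rho)$. Its image is measurable, has measure $(1+o(1))\omega\rho$, and lies in $(0,\omega\rho+O(\rho^2))$. Therefore $H$ has density one at $0$. \qed

\begin{remark}\label{rmk:tongues}
Some values of $\hbar$ must be excluded. Take $g=2+\Re u_1$. For small $\hbar$, the algebra $Q_\hbar$ is the crossed product by the diffeomorphism $G(z)=z+2\pi\hbar(2+\cos z)$. There are arbitrarily small $\hbar>0$ for which $G$ has a periodic orbit. No iterate of $G$ is a translation, since $G$ is an entire function that is not injective on $\mathbb C$. So $G$ also has infinite orbits, and $Q_\hbar$ has irreducible representations of both finite and infinite dimension. No NC two-torus has this property.
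\end{remark}

\section{Liouville Numbers}\label{sec:liouville}
Let $\theta$ be irrational and not Diophantine. We use the conjugation method of Anosov--Katok~\cite{AK70}; see~\cite{He79} for results of this kind. We denote by $R_\alpha$ the rotation of $\T$ by $2\pi\alpha$, and by $\mathfrak m$ the normalized Lebesgue measure. A diffeomorphism $G$ with rotation number $\theta$ has a unique invariant probability measure $\mu_G$.

\begin{lemma}\label{lem:AK}
There are smooth diffeomorphisms $G$ with rotation number $\theta$, arbitrarily $C^\infty$-close to $R_\theta$, such that $\mathfrak m\leq C\mu_G$ holds for no constant $C$.
\end{lemma}
\begin{proof}
Let $X$ be the $C^\infty$-closure, in the diffeomorphism group, of the set of smooth conjugates $hR_\theta h^{-1}$. This is a Baire space. By unique ergodicity $\mu_G$ depends weakly continuously on $G\in X$, so the sets $X_C=\{G\in X;\ \mathfrak m\leq C\mu_G\}$ are closed. It is enough to show that they have empty interior.

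Fix $h$ and a diffeomorphism $k$ whose derivative is very large at some point. Let $k_b$ be a lift of $k$ to the $b$-fold cover of the circle. It commutes with $R_{a/b}$, and the $C^s$-norms of $k_b^{\pm1}$ grow polynomially in $b$. Choose fractions $a/b$ along which $|\theta-a/b|$ decays faster than any power of $b$. Then $G_b=hk_bR_\theta(hk_b)^{-1}$ converges to $hR_\theta h^{-1}$ in $C^\infty$. The invariant measure of $G_b$ is $(hk_b)_*\mathfrak m$. Its density is less than $C^{-1}$ somewhere, provided that $\max k'>C/\min h'$. Hence $G_b\notin X_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Write $G(z)=z+2\pi\theta+\phi(z)$, with $G$ as in Lemma~\ref{lem:AK}. Let $f\in\cS(\F_2)$ be the Fourier series of $\phi$ in the variable $u_1=e^{iz}$. Then $C^*(\theta,f)=C(\T)\rtimes_G\Z$. The measure $\mu_G$ defines a tracial state, and its rotation number is $\theta$ because $\int\phi\,d\mu_G=0$. By Denjoy's theorem this algebra is isomorphic to $C(\T^2_\theta)$, with $u_1$ homotopic to $U_1$. Thus it has a unique trace, and the class of $u_1$ in $K_1$ is non-zero~\cite{PV80}.

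Suppose that an isomorphism onto some $C(\T^2_{\theta'})$ maps $u_1$ to a smooth unitary $v$. The group $K_1(C(\T^2_{\theta'}))\simeq\Z^2$ is detected by the integers $\nu_j=\tau_0(v^*\delta_jv)$, where $\delta_1,\delta_2$ are the canonical derivations~\cite{Co80,PV80}. So $\nu_j\neq0$ for some $j$. For $m\neq0$ we have
\begin{equation*}
 \tau_0(v^m\,v^*\delta_jv)=m^{-1}\tau_0\big(\delta_j(v^m)\big)=0 .
\end{equation*}
Hence $\tau_0(\psi(v)v^*\delta_jv)=\nu_j\int\psi\,d\mathfrak m$ for every continuous function $\psi$ on the circle. For $\psi\geq0$ the left-hand side is at most $\|\delta_jv\|\int\psi\,d\mu_G$ in absolute value. Thus $\mathfrak m\leq\|\delta_jv\|\mu_G$, which contradicts the choice of $G$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK70} Anosov, D.V.; Katok, A.B.: \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}. Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

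\bibitem{AG12} Arnlind, J.; Grosse, H.: \emph{Deformed noncommutative tori}. J. Math. Phys. \textbf{53} (2012).

\bibitem{Ar61} Arnold, V.I.: \emph{Small denominators. I. Mapping the circle onto itself}. Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 21--86.

\bibitem{Ba88} Baaj, S.: \emph{Calcul pseudo-diff\'erentiel et produits crois\'es de $C^*$-alg\`ebres, I, II}. C. R. Acad. Sci. Paris S\'er. I \textbf{307} (1988).

\bibitem{BCG97} Bertelson, M.; Cahen, M.; Gutt, S.: \emph{Equivalence of star products}. Classical Quantum Gravity \textbf{14} (1997), A93--A107.

\bibitem{BEJ84} Bratteli, O.; Elliott, G.A.; Jorgensen, P.E.T.: \emph{Decomposition of unbounded derivations into invariant and approximately inner parts}. J. Reine Angew. Math. \textbf{346} (1984), 166--193.

\bibitem{Co80} Connes, A.: \emph{$C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle}. C. R. Acad. Sci. Paris S\'er. A \textbf{290} (1980), 599--604.

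\bibitem{Co85} Connes, A.: \emph{Non-commutative differential geometry}. Publ. Math. IH\'ES \textbf{62} (1985).

\bibitem{El86} Elliott, G.A.: \emph{The diffeomorphism group of the irrational rotation $C^*$-algebra}. C. R. Math. Rep. Acad. Sci. Canada \textbf{8} (1986), 329--334.

\bibitem{Ex93} Exel, R.: \emph{The soft torus and applications to almost commuting matrices}. Pacific J. Math. \textbf{160} (1993), 207--217.

\bibitem{HLP} Ha, H.; Lee, G.; Ponge, R.: \emph{Pseudodifferential calculus on noncommutative tori, I, II}. Internat. J. Math. \textbf{30} (2019).

\bibitem{He79} Herman, M.R.: \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}. Publ. Math. IH\'ES \textbf{49} (1979), 5--233.

\bibitem{HL15} Hua, J.; Lin, H.: \emph{Rotation algebras and the Exel trace formula}. Canad. J. Math. \textbf{67} (2015), 404--423.

\bibitem{Jo77} Johnson, B.E.: \emph{Perturbations of Banach algebras}. Proc. London Math. Soc. \textbf{34} (1977), 439--458.

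\bibitem{LP} Lee, G.; Ponge, R.: \emph{Functional calculus on noncommutative tori, II. Complex powers, logarithms, and sectorial projections}. Preprint, arXiv:2607.17516.

\bibitem{Mo65} Moser, J.: \emph{On the volume elements on a manifold}. Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{Mo90} Moser, J.: \emph{On commuting circle mappings and simultaneous Diophantine approximations}. Math. Z. \textbf{205} (1990), 105--121.

\bibitem{NT95} Nest, R.; Tsygan, B.: \emph{Algebraic index theorem for families}. Adv. Math. \textbf{113} (1995), 151--205.

\bibitem{PV80} Pimsner, M.; Voiculescu, D.: \emph{Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras}. J. Operator Theory \textbf{4} (1980), 93--118.

\bibitem{RT77} Raeburn, I.; Taylor, J.L.: \emph{Hochschild cohomology and perturbations of Banach algebras}. J. Funct. Anal. \textbf{25} (1977), 258--266.

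\bibitem{Ri89} Rieffel, M.A.: \emph{Deformation quantization of Heisenberg manifolds}. Comm. Math. Phys. \textbf{122} (1989), 531--562.

\bibitem{Ri90} Rieffel, M.A.: \emph{Non-commutative tori---a case study of non-commutative differentiable manifolds}. Contemp. Math. \textbf{105} (1990), 191--211.

\bibitem{Ze75} Zehnder, E.: \emph{Generalized implicit function theorems with applications to some small divisor problems, I}. Comm. Pure Appl. Math. \textbf{28} (1975), 91--140.
\end{thebibliography}

\end{document}
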